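\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cone}{cone}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}

\begin{document}

\title[Peterson varieties and toric orbifolds]{Peterson varieties and toric orbifolds:\\ a comparison of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Zeng constructed a morphism from the Peterson variety to the toric orbifold associated to the Cartan matrix, and proved that it induces an isomorphism of rational cohomology rings. We give a short proof of their theorem in all Lie types. The morphism matches the cells of the two varieties. On each cell it is a proper polynomial self-map of an affine space, followed by a quotient by a finite group. The theorem then follows from the five lemma.
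\end{abstract}

\maketitle

\section{Introduction}

Fix a simply connected complex semisimple group $G$ and a Borel subgroup $B$. The Peterson variety $Y\subseteq G/B$ comes from Peterson's work on the quantum cohomology of the flag varieties of the Langlands dual group (\cite{Pe}, see also \cite{Ko}). Harada--Horiguchi--Masuda (\cite{HHM}) computed its rational cohomology ring. Their answer is also the rational cohomology ring of a toric orbifold $X(\Sigma)$, which Blume (\cite{Bl}) had attached to the Cartan matrix (cf.\ \cite{HMSS}). Abe--Zeng (\cite[Theorem~6.4]{AZ}) explained this agreement. They defined an explicit morphism $\Psi\colon Y\to X(\Sigma)$ and proved that
\begin{equation}\label{eq:main}
 \Psi^*\colon H^*(X(\Sigma);\Q)\longrightarrow H^*(Y;\Q)
\end{equation}
is a ring isomorphism.

The proof in \cite{AZ} is global. It shows that $X(\Sigma)$ is complete and projective, and that $\Psi$ is well defined by a study of torus fixed points on certain divisors of $Y$. It obtains the surjectivity of $\Psi$ from Kostant's theorem that the quantum parameters are algebraically independent (\cite[Theorem~27]{Ko}). Poincar\'e duality on $X(\Sigma)$ then gives the injectivity of \eqref{eq:main}, and the known Betti numbers of the two varieties complete the argument.

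In this paper, we prove the same theorem (Theorem~\ref{thm:main}) one cell at a time. Both varieties are divided into pieces $Y_J$ and $X_J$ indexed by the sets $J$ of simple roots. One computation in a Bruhat cell shows that $\Psi$ is well defined, that $\Psi^{-1}(X_J)=Y_J$, and that $\Psi|_{Y_J}$ has the form
\begin{equation}\label{eq:cell}
 Y_J\cong\C^{|J|}\xrightarrow{\ F_J\ }\C^{|J|}\longrightarrow \C^{|J|}/Z_J\cong X_J,
\end{equation}
where $F_J$ is polynomial and $Z_J$ is a finite group. We need to know nothing about the polynomials defining $F_J$. Since $Y$ is compact, $F_J$ is proper, and so it has positive degree. Hence \eqref{eq:cell} is an isomorphism on rational cohomology with compact supports, and the five lemma gives \eqref{eq:main}.

This argument uses none of the steps of \cite{AZ} listed above. It also needs neither the irreducibility of $Y$ nor a presentation of either cohomology ring. Besides textbook Lie theory and algebraic geometry, we quote only the three topological facts in Section~\ref{sec:notations} and the quotient construction of toric varieties, which is needed to write down $\Psi$.

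The definition of $\Psi$ is that of \cite{AZ}, and the cells $Y_J$ are well known (\cite{Pe,Pr,HT}). Their description by centralizers is due to B\u{a}libanu (\cite[Proposition~6.3]{Ba}); we include a proof. The minors forming $F_J$ were used by Rietsch (\cite{Ri}) and Lam--Rietsch (\cite{LR}) to parametrize totally nonnegative parts. The closest earlier work is that of Abe--Zeng (\cite{AZ2}) and Abe--Gui--Zeng (\cite{AGZ}). They compare the strata of $Y$ and $X(\Sigma)$ through $\Psi$ in order to show that $\Psi$ is a homeomorphism on nonnegative parts. What we add is the observation that, on the complex cells, properness alone yields \eqref{eq:main}.

\section{Notations}\label{sec:notations}

Write $B=TU$, with $T$ a maximal torus and $U$ the unipotent radical, and let $Z$ be the center of $G$. The Lie algebras of $G,B,U$ are $\g,\mathfrak b,\uu$. We denote the positive roots by $\Phi^+$ and the simple roots by $\Pi=\{\alpha_i\mid i\in I\}$, where $I=\{1,\dots,n\}$. The fundamental weights, simple coroots and fundamental coweights are $\varpi_i$, $\alpha_i^\vee$ and $\varpi_i^\vee$. Characters of $T$ are extended to $B$ trivially on $U$. We have isomorphisms
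\begin{equation}\label{eq:tori}
 (\varpi_i)_{i\in I}\colon T\to(\C^\times)^I,\qquad
 (\alpha_i)_{i\in I}\colon T/Z\to(\C^\times)^I .
\end{equation}
For an element $w$ of the Weyl group $W$, a representative in $N(T)$ is written $\dot w$.

For $J\subseteq I$, put $\Pi_J=\{\alpha_j\mid j\in J\}$, and let $\Phi_J^+$ be the set of positive roots in the span of $\Pi_J$. Let $w_J$ be the longest element of the subgroup of $W$ generated by the reflections in $\Pi_J$. It is an involution satisfying
\begin{equation}\label{eq:wJ}
\begin{gathered}
 w_J\Pi_J=-\Pi_J,\qquad w_J\Phi_J^+=-\Phi_J^+,\qquad
 w_J(\Phi^+-\Phi_J^+)=\Phi^+-\Phi_J^+,\\
 w_J\varpi_i=\varpi_i\quad(i\notin J).
\end{gathered}
\end{equation}
Let $\uu_J$ be the sum of the root spaces $\g_\alpha$ for $\alpha\in\Phi_J^+$, and put $U_J=\exp\uu_J$. Let $\uu'_J\subseteq\uu_J$ be the sum over $\alpha\in\Phi_J^+-\Pi_J$ only.

Topological terms refer to the classical topology. We write $H_c^*(-)$ for cohomology with compact supports and rational coefficients. It is contravariant for proper maps, and on compact varieties it agrees with singular cohomology. We use the following standard facts (see \cite[Sect.~II.10 and Theorem~II.19.2]{Br} and \cite[Sect.~4]{BT}).
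\begin{itemize}
\item[(T1)] For a closed subvariety $A$ of a variety $M$, there is a long exact sequence
\[
 \cdots\to H_c^p(M-A)\to H_c^p(M)\to H_c^p(A)\to H_c^{p+1}(M-A)\to\cdots .
\]
It is natural for proper maps $f\colon M'\to M$, where we take $A'=f^{-1}(A)$.
\item[(T2)] If a finite group $\Gamma$ acts on a variety $M$, then the pullback identifies $H_c^*(M/\Gamma)$ with the invariant part $H_c^*(M)^\Gamma$.
\item[(T3)] We have $H_c^*(\C^m)=H_c^{2m}(\C^m)\cong\Q$. A proper smooth map $\C^m\to\C^m$ acts on this group as multiplication by its degree. The degree is the number of preimages of any regular value, counted with orientation signs.
\end{itemize}

\section{Toric orbifolds associated to Cartan matrices}

This section defines $X(\Sigma)$ and divides it into finite quotients of affine spaces.

\subsection{The fan $\Sigma$}
We work in $\mathfrak t_\R=\Lambda^\vee\otimes\R$, with the lattice $\Lambda^\vee=\Hom(\C^\times,T/Z)$. Let $\Sigma$ be the collection of the cones
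\[
 \sigma_{J,K}=\cone\bigl(\{-\alpha_j^\vee\mid j\in J\}\cup\{\varpi_k^\vee\mid k\in K\}\bigr)
 \qquad(J,K\subseteq I,\ J\cap K=\emptyset).
\]
The next claim is essentially the uniqueness part of a lemma of Langlands (see \cite{Ca}). We prove it by the usual uniqueness argument for linear complementarity problems (see \cite{CPS}).

\begin{lemma}\label{lem:fan}
$\Sigma$ is a simplicial fan, and the $2n$ vectors $-\alpha_i^\vee,\varpi_i^\vee$ span its rays, one each.
\end{lemma}

\begin{proof}
Consider the pairs $(a,b)\in\R_{\ge0}^I\times\R_{\ge0}^I$ with $a_ib_i=0$ for all $i$. We claim that such a pair is determined by the vector $-\sum a_i\alpha_i^\vee+\sum b_i\varpi_i^\vee$. If $(a,b)$ and $(a',b')$ give the same vector, put
\[
 z=\sum_i(a_i-a_i')\alpha_i^\vee=\sum_i(b_i-b_i')\varpi_i^\vee .
\]
A $W$-invariant inner product satisfies $(\alpha_i^\vee,\varpi_j^\vee)=d_i\delta_{ij}$ with $d_i>0$. Hence
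\[
 (z,z)=\sum_i d_i(a_i-a_i')(b_i-b_i')=-\sum_i d_i(a_ib_i'+a_i'b_i)\le0 .
\]
Thus $z=0$, which proves the claim.

A linear relation among the generators of $\sigma_{J,K}$ splits into its positive and negative parts, and these are two such pairs giving the same vector. So the generators are linearly independent. The claim also gives $\sigma_{J,K}\cap\sigma_{J',K'}=\sigma_{J\cap J',K\cap K'}$, which is a face of both cones. The lemma follows.
\end{proof}

\subsection{The quotient description}
Let $X=X(\Sigma)$ be the toric variety of $\Sigma$. We recall Cox's construction (\cite[Theorem~5.1.11]{CLS}), in the form that allows non-primitive ray vectors (\cite[proof of Proposition~3.7]{BCS}).

Take a simplicial fan in $N\otimes\R$ whose rays span $N\otimes\R$, where $N$ is a lattice. Choose non-zero vectors $v_1,\dots,v_r\in N$, one on each ray. Let $\Omega\subseteq\C^r$ consist of the points $z$ for which $\{v_k\mid z_k=0\}$ is the set of ray vectors of a cone of the fan. Then the homomorphism
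\[
 \beta\colon(\C^\times)^r\to N\otimes\C^\times,\qquad z\mapsto\textstyle\prod_k v_k(z_k)
\]
extends to a morphism from $\Omega$ onto the toric variety, and this morphism is a geometric quotient by $\ker\beta$.

In our case, let $x_i$ and $y_i$ be the coordinates corresponding to $-\alpha_i^\vee$ and $\varpi_i^\vee$. Then
\[
 \Omega=\{(x;y)\in\C^I\times\C^I\mid (x_i,y_i)\ne(0,0)\text{ for all }i\in I\}.
\]
Given $(x;y)\in(\C^\times)^{2n}$, let $t=\prod_i\alpha_i^\vee(x_i)\in T$, so that $x_i=\varpi_i(t)$. We have $\alpha_i(\beta(x;y))=\alpha_i(t)^{-1}y_i$. By \eqref{eq:tori}, it follows that $\ker\beta\cong T$ and that
\begin{equation}\label{eq:quotient}
 X=\Omega/T,\qquad t\cdot(x;y)=\bigl((\varpi_i(t)x_i)_{i\in I};(\alpha_i(t)y_i)_{i\in I}\bigr).
\end{equation}
We write $[x;y]$ for the image of $(x;y)$ in $X$. Since the quotient is geometric, each locus $\{y_i=0\}$ is closed in $X$.

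\subsection{The cells of $X(\Sigma)$}
The variety $X$ is the disjoint union of the locally closed subsets
\[
 X_J=\{[x;y]\in X\mid y_i\ne0\text{ if and only if }i\in J\}\qquad(J\subseteq I).
\]
The $n$ characters $\alpha_j$ $(j\in J)$ and $\varpi_i$ $(i\notin J)$ are linearly independent, because each of the two families is independent and they are orthogonal to each other. So the homomorphism
\[
 \theta_J\colon T\to(\C^\times)^I,\qquad t\mapsto\bigl((\alpha_j(t))_{j\in J},(\varpi_i(t))_{i\notin J}\bigr)
\]
is surjective, and its kernel $Z_J$ is finite. We let $Z_J$ act linearly on $\C^J$ with the weights $\varpi_j$ $(j\in J)$. Define $\pi_J\colon\C^J\to X_J$ by $\pi_J(z)=[x;y]$, where
\[
 (x_i,y_i)=\begin{cases}(z_i,1)&\text{if }i\in J,\\(1,0)&\text{if }i\notin J.\end{cases}
\]

\begin{lemma}\label{lem:Xcell}
The map $\pi_J$ is surjective, and its fibers are the $Z_J$-orbits.
\end{lemma}

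\begin{proof}
For $[x;y]\in X_J$, the coordinates $y_j$ $(j\in J)$ and $x_i$ $(i\notin J)$ are non-zero, and $t\in T$ multiplies them by $\theta_J(t)$. Hence they can all be made equal to $1$. The elements of $T$ preserving this normalization are those of $Z_J$.
\end{proof}

\section{The Peterson variety}

This section defines $Y$ and the coordinate functions of $\Psi$, and evaluates these functions on the cells of $Y$.

\subsection{Two families of functions}
Choose non-zero vectors $e_i\in\g_{\alpha_i}$ and $f_i\in\g_{-\alpha_i}$ for $i\in I$. Put $e_J=\sum_{j\in J}e_j$ and $e=e_I$. The subspace $H=\mathfrak b\oplus\bigoplus_{i\in I}\C f_i$ of $\g$ is $B$-stable. We set
\[
 P_Y=\{g\in G\mid \Ad_{g^{-1}}e\in H\},\qquad Y=P_Y/B\subseteq G/B .
\]
This is the \textbf{Peterson variety}. It is closed in $G/B$, and hence compact.

Let $v_{\varpi_i}$ be a highest weight vector of the $i$-th fundamental representation. For $g\in P_Y$, let $\Delta_{\varpi_i}(g)$ be the coefficient of $v_{\varpi_i}$ in the weight decomposition of $gv_{\varpi_i}$, and define $q_{\alpha_i}(g)$ by
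\[
 \Ad_{g^{-1}}e\equiv-\sum_{i\in I}q_{\alpha_i}(g)f_i\pmod{\mathfrak b}.
\]
An element $b\in B$ multiplies $v_{\varpi_i}$ by $\varpi_i(b)$, and it multiplies the class of $f_i$ in $H/\mathfrak b$ by $\alpha_i(b)^{-1}$. Therefore
\begin{equation}\label{eq:equiv}
 \Delta_{\varpi_i}(gb)=\varpi_i(b)\Delta_{\varpi_i}(g),\qquad
 q_{\alpha_i}(gb)=\alpha_i(b)q_{\alpha_i}(g).
\end{equation}

\subsection{The cells of $Y$}
We begin with a known fact on roots (cf.\ \cite[Sect.~5]{HT}).

\begin{lemma}\label{lem:roots}
If $w\in W$ satisfies $w^{-1}\Pi\subseteq\Phi^+\cup(-\Pi)$, then $w=w_J$ for some $J\subseteq I$.
\end{lemma}

\begin{proof}
Let $J=\{j\mid w^{-1}\alpha_j<0\}$, so that $w^{-1}\Pi_J=-\Pi_K$ for some $K\subseteq I$. Then $v=w^{-1}w_J$ maps $\Pi_J$ to $\Pi_K$. For $i\notin J$, we have $w_J\alpha_i\in\alpha_i+\Z\Pi_J$, and so $v\alpha_i\in w^{-1}\alpha_i+\Z\Pi_K$. The root $w^{-1}\alpha_i$ is positive and lies outside $\Z\Pi_K=w^{-1}\Z\Pi_J$. Hence $v\alpha_i$ has a positive coefficient on some simple root outside $\Pi_K$, so it is positive. Thus $v\Pi\subseteq\Phi^+$, which means $v=1$.
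\end{proof}

For $J\subseteq I$, we set
\[
 Y_J=Y\cap B\dot w_JB/B,\qquad A_J=\{u\in U_J\mid\Ad_ue_J=e_J\}.
\]

\begin{proposition}\label{prop:Ycell}
The variety $Y$ is the disjoint union of the $Y_J$, and the following hold for each $J\subseteq I$ and each choice of $\dot w_J$.
\begin{itemize}
\item[(1)] The map $u\mapsto u\dot w_JB$ is an isomorphism $A_J\to Y_J$.
\item[(2)] On $A_J$, each function $u\mapsto q_{\alpha_i}(u\dot w_J)$ is constant, and it is non-zero exactly when $i\in J$. For $i\notin J$, the function $u\mapsto\Delta_{\varpi_i}(u\dot w_J)$ is a non-zero constant.
\item[(3)] As a variety, $A_J\cong\C^d$ for some $d\ge|J|$.
\end{itemize}
\end{proposition}

\begin{proof}
Every point of $G/B$ has the form $u\dot wB$ with $u\in U$ and $w\in W$. Since $\Ad_{u^{-1}}e\in e+\uu'_I$, the vector $\Ad_{(u\dot w)^{-1}}e$ has a non-zero component in $\g_{w^{-1}\alpha_i}$ for every $i\in I$. If this vector lies in $H$, then $w=w_J$ for some $J$ by Lemma~\ref{lem:roots}. This gives the decomposition of $Y$.

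By \eqref{eq:wJ}, the map $u\mapsto u\dot w_JB$ is an isomorphism from $U_J$ onto the Bruhat cell $B\dot w_JB/B$. For $u\in U_J$, we write
\[
 \Ad_{u^{-1}}e=e_J+\xi+\eta,\qquad \xi=\Ad_{u^{-1}}e_J-e_J,\quad \eta=\Ad_{u^{-1}}(e-e_J).
\]
Here $\xi\in\uu'_J$, and $\eta$ lies in the ideal $\bigoplus_{\alpha\in\Phi^+-\Phi_J^+}\g_\alpha$ of $\uu$. By \eqref{eq:wJ}, the operator $\Ad_{\dot w_J^{-1}}$ sends
\begin{itemize}
\item $e_J$ to $\sum_{j\in J}c_jf_j$, where the $c_j$ are non-zero and independent of $u$;
\item $\xi$ into $\bigoplus_{\alpha\in\Phi_J^+-\Pi_J}\g_{-\alpha}$, which meets $H$ only in $0$;
\item $\eta$ into $\mathfrak b$.
\end{itemize}
Hence $u\dot w_JB\in Y$ if and only if $\xi=0$, that is, $u\in A_J$. This proves (1) and the statement on $q_{\alpha_i}$ in (2). For $i\notin J$, the vector $\dot w_Jv_{\varpi_i}$ has weight $w_J\varpi_i=\varpi_i$. So it is a non-zero multiple of $v_{\varpi_i}$ and is fixed by $u$. This proves the rest of (2).

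For $\zeta\in\uu_J$, the operator $\ad\zeta$ is nilpotent, so $\exp(\ad\zeta)$ fixes $e_J$ if and only if $[\zeta,e_J]=0$. Thus the isomorphism of varieties $\exp\colon\uu_J\to U_J$ identifies $A_J$ with the kernel of the linear map $\ad e_J\colon\uu_J\to\uu'_J$. As $\dim\uu_J-\dim\uu'_J=|J|$, we obtain (3).
\end{proof}

\section{A morphism from $Y$ to $X(\Sigma)$}

We now define $\Psi$, study it on each cell, and deduce the theorem.

\subsection{Construction of the morphism $\Psi$}

\begin{proposition}\label{prop:morphism}
The formula
\[
 \Psi(gB)=[\Delta_{\varpi_1}(g),\dots,\Delta_{\varpi_n}(g);q_{\alpha_1}(g),\dots,q_{\alpha_n}(g)]
\]
defines a morphism $\Psi\colon Y\to X$, and $\Psi^{-1}(X_J)=Y_J$ for all $J\subseteq I$.
\end{proposition}

\begin{proof}
Let $gB\in Y_J$. By Proposition~\ref{prop:Ycell} and \eqref{eq:equiv}, we have $q_{\alpha_i}(g)\ne0$ exactly when $i\in J$, and $\Delta_{\varpi_i}(g)\ne0$ when $i\notin J$. Hence the $2n$ functions define a morphism $P_Y\to\Omega$. Its composition with $\Omega\to X$ is $B$-invariant by \eqref{eq:quotient} and \eqref{eq:equiv}. It therefore descends along the Zariski locally trivial bundle $P_Y\to Y$. We have also seen that $\Psi(Y_J)\subseteq X_J$. Since the $Y_J$ cover $Y$ and the $X_J$ are disjoint, we get $\Psi^{-1}(X_J)=Y_J$.
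\end{proof}

\subsection{The morphism $\Psi$ on a cell}
The following lemma is standard.

\begin{lemma}\label{lem:proper}
Let $F\colon\C^d\to\C^m$ be a proper polynomial map with $d\ge m$. Then $d=m$, the map $F$ is surjective, and $F^*$ is an isomorphism on $H_c^*$.
\end{lemma}

\begin{proof}
The fibers of $F$ are compact affine algebraic sets, so they are finite. Hence the image has dimension $d$. It follows that $d=m$ and that the image contains a non-empty open set. By Sard's theorem, it contains a regular value. At each preimage of this value, the differential of $F$ is a complex linear isomorphism, so it preserves the orientation. Thus $F$ has positive degree, and $F^*$ is an isomorphism by (T3). A point outside the image would be a regular value giving degree $0$, so $F$ is surjective.
\end{proof}

\begin{proposition}\label{prop:key}
For $J\subseteq I$, the restriction $\Psi_J\colon Y_J\to X_J$ of $\Psi$ is proper and surjective, and $\Psi_J^*\colon H_c^*(X_J)\to H_c^*(Y_J)$ is an isomorphism.
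\end{proposition}

\begin{proof}
Let $K\subseteq X_J$ be compact. By Proposition~\ref{prop:morphism}, we have $\Psi_J^{-1}(K)=\Psi^{-1}(K)$, which is closed in the compact space $Y$. So $\Psi_J$ is proper.

By \eqref{eq:equiv} and the surjectivity of $\theta_J$, we may choose $\dot w_J$ so that the non-zero constants in Proposition~\ref{prop:Ycell}~(2) are all equal to $1$. Then
\[
 \Psi_J=\pi_J\circ F_J,\qquad\text{where}\quad
 F_J\colon Y_J\to\C^J,\quad u\dot w_JB\mapsto\bigl(\Delta_{\varpi_j}(u\dot w_J)\bigr)_{j\in J}
\]
for $u\in A_J$. The morphism $F_J$ is proper because $\pi_J\circ F_J$ is. Since $Y_J\cong\C^d$ with $d\ge|J|$, Lemma~\ref{lem:proper} shows that $F_J$ is surjective and that $F_J^*$ is an isomorphism. In particular, $\Psi_J$ is surjective by Lemma~\ref{lem:Xcell}.

It remains to treat $\pi_J$. For compact $K\subseteq X_J$, the set $\pi_J^{-1}(K)=F_J(\Psi_J^{-1}(K))$ is compact. So $\pi_J$ is proper, hence closed, and by Lemma~\ref{lem:Xcell} it induces a homeomorphism $\C^J/Z_J\to X_J$. The elements of $Z_J$ act on $\C^J$ by complex linear automorphisms, which have degree $1$. Thus $Z_J$ acts trivially on $H_c^*(\C^J)$, and $\pi_J^*$ is an isomorphism by (T2).
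\end{proof}

\subsection{Induced ring homomorphism}

\begin{theorem}[Abe--Zeng]\label{thm:main}
The morphism $\Psi\colon Y\to X(\Sigma)$ induces an isomorphism of graded rings
\[
 \Psi^*\colon H^*(X(\Sigma);\Q)\longrightarrow H^*(Y;\Q).
\]
\end{theorem}

\begin{proof}
List the subsets of $I$ as $J_1,\dots,J_{2^n}$ in order of non-decreasing size. For $0\le k\le2^n$, put
\[
 X^k=X_{J_1}\cup\dots\cup X_{J_k},\qquad Y^k=\Psi^{-1}(X^k)=Y_{J_1}\cup\dots\cup Y_{J_k}.
\]
The set $X^k$ is closed, being the union over $l\le k$ of the closed sets $\{y_i=0\text{ for all }i\notin J_l\}$. So $Y^k$ is compact. For $k\ge1$, (T1) gives a commutative diagram with exact rows
\[
\begin{CD}
\cdots @>>> H_c^p(X_{J_k}) @>>> H_c^p(X^k) @>>> H_c^p(X^{k-1}) @>>> \cdots\\
@. @VVV @VVV @VVV @.\\
\cdots @>>> H_c^p(Y_{J_k}) @>>> H_c^p(Y^k) @>>> H_c^p(Y^{k-1}) @>>> \cdots
\end{CD}
\]
whose vertical maps are induced by $\Psi$. The left one is an isomorphism for all $p$ by Proposition~\ref{prop:key}. Starting from $X^0=Y^0=\emptyset$, induction and the five lemma show that $H_c^*(X^k)\to H_c^*(Y^k)$ is an isomorphism for every $k$.

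Take $k=2^n$. The variety $Y$ is compact, and so is $X$, since $X=\Psi(Y)$ by Proposition~\ref{prop:key}. Hence the isomorphism just obtained is the map $\Psi^*$ on singular cohomology, which is a homomorphism of graded rings.
\end{proof}

\begin{remark}
The surjectivity of $\Psi$ and the completeness of $X(\Sigma)$, which are inputs to the proof in \cite{AZ}, appear here as consequences. Moreover, each $F_J$ and each $\pi_J$ has finite fibers, so $\Psi$ is a finite morphism.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGZ} H.~Abe, T.~Gui, and H.~Zeng, \emph{Totally nonnegative Peterson variety and strongly dominant weight polytope}, arXiv:2512.06646.

\bibitem{AZ} H.~Abe and H.~Zeng, \emph{Peterson varieties and toric orbifolds associated to Cartan matrices}, arXiv:2310.02818.

\bibitem{AZ2} H.~Abe and H.~Zeng, \emph{Totally nonnegative part of the Peterson variety in Lie type A}, arXiv:2310.02819.

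\bibitem{Ba} A.~B\u{a}libanu, \emph{The Peterson variety and the wonderful compactification}, Represent. Theory \textbf{21} (2017), 132--150.

\bibitem{Bl} M.~Blume, \emph{Toric orbifolds associated with Cartan matrices}, Ann. Inst. Fourier \textbf{65} (2015), 863--901.

\bibitem{BCS} L.~Borisov, L.~Chen, and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem{BT} R.~Bott and L.~Tu, \emph{Differential Forms in Algebraic Topology}, Grad. Texts in Math. 82, Springer, 1982.

\bibitem{Br} G.~Bredon, \emph{Sheaf Theory}, 2nd ed., Grad. Texts in Math. 170, Springer, 1997.

\bibitem{Ca} W.~Casselman, \emph{A geometric proof of Langlands' combinatorial lemma}, notes, University of British Columbia, 2020.

\bibitem{CPS} R.~Cottle, J.-S.~Pang, and R.~Stone, \emph{The Linear Complementarity Problem}, Academic Press, 1992.

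\bibitem{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric Varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{HHM} M.~Harada, T.~Horiguchi, and M.~Masuda, \emph{The equivariant cohomology rings of Peterson varieties in all Lie types}, Canad. Math. Bull. \textbf{58} (2015), 80--90.

\bibitem{HT} M.~Harada and J.~Tymoczko, \emph{Poset pinball, GKM-compatible subspaces, and Hessenberg varieties}, J. Math. Soc. Japan \textbf{69} (2017), 945--994.

\bibitem{HMSS} T.~Horiguchi, M.~Masuda, J.~Shareshian, and J.~Song, \emph{Toric orbifolds associated with partitioned weight polytopes in classical types}, arXiv:2105.05453.

\bibitem{Ko} B.~Kostant, \emph{Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight $\rho$}, Selecta Math. (N.S.) \textbf{2} (1996), 43--91.

\bibitem{LR} T.~Lam and K.~Rietsch, \emph{Total positivity, Schubert positivity, and geometric Satake}, J. Algebra \textbf{460} (2016), 284--319.

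\bibitem{Pe} D.~Peterson, \emph{Quantum cohomology of $G/P$}, lecture course, M.I.T., 1997.

\bibitem{Pr} M.~Precup, \emph{Affine pavings of Hessenberg varieties for semisimple groups}, Selecta Math. (N.S.) \textbf{19} (2013), 903--922.

\bibitem{Ri} K.~Rietsch, \emph{Totally positive Toeplitz matrices and quantum cohomology of partial flag varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 363--392.

\end{thebibliography}

\end{document}
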